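\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Hs}{\mathscr H}
\newcommand{\ff}{\mathsf f}
\newcommand{\yy}{\mathsf y}
\newcommand{\rr}{\mathbf r}
\newcommand{\W}{\mathcal W}
\newcommand{\Pol}{\mathcal P}
\newcommand{\indic}{\mathbf 1}
\newcommand{\Remark}{\medskip\noindent\textbf{Remark.} }
\newcommand{\Remarks}{\medskip\noindent\textbf{Remarks.} }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{The 3D Poincar\'e problem in containers of revolution}
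\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a rotating, stratified, inviscid fluid in a smooth three-dimensional container of revolution, under time-periodic forcing. Suppose that the chess billiard of the meridional section has irrational rotation number. We prove that, outside a set of frequencies of Hausdorff dimension zero, the Poincar\'e problem is then uniquely solvable in $C^\infty$ and every smooth forcing produces a wave of bounded energy. The forcing need not be axisymmetric and the stratification may vary with depth. For a homogeneous rotating fluid, the result covers a set of frequencies of positive measure in every positively curved container of revolution. The proof combines the smooth conjugation argument used by Li in two dimensions with the polynomial modes of the ball.
\end{abstract}

\maketitle

\section{Introduction}
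A rotating fluid resists horizontal displacements, and a stably stratified fluid resists vertical ones. The resulting inertial and internal waves shape the response of oceans, planetary cores and stars to tides; see Greenspan \cite{Gre68} for the physical background. In a closed container, a wave of fixed frequency solves a hyperbolic equation with a condition on the entire boundary. This is the Poincar\'e problem, and it is ill-posed in general. In an ellipsoid it has a complete family of polynomial modes \cite{Poi85,Bry89,BR17}, whereas in a spherical shell one finds singular solutions \cite{SR69,RGV01}.

This leaves open whether, in three dimensions, a smooth response to periodic forcing is a peculiarity of the few shapes whose modes can be written down. We show that it is not. Every positively curved container of revolution has a set of frequencies of positive measure at which the Poincar\'e problem for inertial waves is well-posed in $C^\infty$. These frequencies are detected by the rotation number of a circle map.

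Let $X\subset\R^3$ be the container, with outer normal $\mathbf n$. Let $\ff\ge0$ be the Coriolis parameter and let $N=N(x_3)$, a smooth real function, be the buoyancy frequency. The velocity $u=(u_1,u_2,u_3)$, the buoyancy $Nu_4$ and the pressure $p$ satisfy the linearized Boussinesq equations
\begin{equation}\label{eq:waves}
\begin{gathered}
\partial_tu+\ff\,e_3\times u-Nu_4e_3+\nabla p=F'\cos\lambda t,\qquad \partial_tu_4+Nu_3=F_4\cos\lambda t,\\
\dv u=0,\qquad u\cdot\mathbf n|_{\partial X}=0,\qquad (u,u_4)|_{t=0}=0,
\end{gathered}
\end{equation}
where $F=(F',F_4)\in C^\infty(\overline X;\R^4)$. Pure inertial waves correspond to $N=0$ and pure internal waves to $\ff=0$.

To write \eqref{eq:waves} as an evolution problem, put $U=(u,u_4)$ and regard gradients as $\C^4$-valued with fourth component zero. Let
\[
\Hs:=\{U\in L^2(X;\C^4)\mid \langle U,\nabla q\rangle_{L^2}=0\text{ for all }q\in H^1(X)\},
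\]
let $\Hs^\infty:=\Hs\cap C^\infty(\overline X;\C^4)$, and let $\Pi$ be the orthogonal projection onto $\Hs$. By elliptic regularity for the Neumann problem, $\Pi$ preserves $C^\infty(\overline X;\C^4)$. The \emph{Poincar\'e operator} is
\begin{equation}\label{eq:P}
P:=\Pi\mathcal A:\Hs\to\Hs,\qquad \mathcal AU:=-i\big(\ff\,e_3\times u-Nu_4e_3,\ Nu_3\big).
\end{equation}
The matrix $\mathcal A$ is Hermitian, so $P$ is bounded and self-adjoint, and \eqref{eq:waves} becomes
\begin{equation}\label{eq:evolution}
(\partial_t+iP)U=\Pi F\cos\lambda t,\qquad U|_{t=0}=0.
\end{equation}
The energy of the wave is $\frac12\|U\|_{L^2}^2$. The Poincar\'e problem is the stationary equation $(P-\lambda)V=\Pi F$.

\subsection{Assumptions on \texorpdfstring{$X$}{X} and \texorpdfstring{$\lambda$}{lambda}}
Write $x=(x',x_3)$. We assume throughout that
\[
X=\{x\in\R^3\mid (|x'|,x_3)\in\Omega\},
\]
where the \emph{meridional section} $\Omega\subset\R^2_{s,x_3}$ is a bounded simply connected domain with $C^\infty$ boundary, invariant under the reflection $\mathsf R(s,x_3)=(-s,x_3)$. The curve $\partial\Omega$ crosses the axis at two points, which we call the poles. We may assume that $0\in X$.

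The stationary equation is hyperbolic on all of $\overline X$ when $\lambda$ belongs to
\[
\mathcal I:=\{\lambda>0\mid (N(x_3)^2-\lambda^2)(\lambda^2-\ff^2)>0\text{ on }\overline X\}.
\]
For $\lambda\in\mathcal I$, the rays in a meridional plane are the level curves of $\ell^\pm$, where
\begin{equation}\label{eq:ell}
c(x_3):=\Big(\frac{N(x_3)^2-\lambda^2}{\lambda^2-\ff^2}\Big)^{1/2},\qquad z(x_3):=\int_0^{x_3}c,\qquad \ell^\pm:=z(x_3)\pm s.
\end{equation}
We adapt a definition of Dyatlov--Wang--Zworski \cite{DWZ25}.

\begin{definition}\label{def:simple}
A frequency $\lambda\in\mathcal I$ is \textup{simple} if each of the functions $\ell^\pm|_{\partial\Omega}$ has exactly two critical points, both nondegenerate.
\end{definition}

Simple frequencies form an open set. If $N$ is constant and $\partial\Omega$ has positive curvature, then all of $\mathcal I$ is simple. For simple $\lambda$, let $\gamma^\pm$ be the orientation reversing involution of $\partial\Omega$ that preserves $\ell^\pm$. It is jointly smooth in the point and in $\lambda$, by the Morse lemma with parameters. The \emph{chess billiard map} and its \emph{rotation number} are
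\[
b:=\gamma^+\circ\gamma^-,\qquad \rr(\lambda):=\lim_{k\to\infty}\frac{\mathbf b^k(\theta,\lambda)-\theta}{k}\mod\Z,
\]
where $\mathbf b$ is a lift of $b$ to $\R$ in a parametrization of $\partial\Omega$ by $\R/\Z$.

\begin{definition}\label{def:dioph}
A number $r$ is \textup{Diophantine} if there are $c_0,\beta>0$ such that $\dist(qr,\Z)\ge c_0q^{-1-\beta}$ for all integers $q\ge1$.
\end{definition}

\subsection{Statements of results}
For $F\in\Hs$, denote by $\mu_F$ the spectral measure of $P$ associated with $F$. The main result is

\begin{theorem}\label{thm:stationary}
There is a Borel set $\mathcal Z\subset\R$ of Hausdorff dimension zero, depending only on $X,\ff,N$, such that for every $\lambda$ in
\[
\mathcal G:=\{\lambda\in\mathcal I\mid \lambda\text{ is simple and }\rr(\lambda)\text{ is irrational}\}\setminus\mathcal Z
\]
the map $P-\lambda:\Hs^\infty\to\Hs^\infty$ is bijective. Moreover, for such $\lambda$, every $F\in\Hs^\infty$ and every $k$, there is a constant $C$ such that
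\begin{equation}\label{eq:flat}
\mu_F\big((\lambda-\epsilon,\lambda+\epsilon)\big)\le C\epsilon^k\qquad\text{for all }\epsilon>0.
\end{equation}
\end{theorem}

For the evolution problem this gives

\begin{theorem}\label{thm:evolution}
Let $\lambda\in\mathcal G$ and $F\in C^\infty(\overline X;\R^4)$. The solution of \eqref{eq:waves} is the sum of a smooth time-periodic wave and a free wave of finite energy. In particular,
\[
\sup_{t\in\R}\|U(t)\|_{L^2(X)}<\infty.
\]
\end{theorem}

The set $\mathcal G$ is large for Lebesgue measure and negligible for the spectral measures.

\begin{theorem}\label{thm:size}
\textup{(a)} The set $\mathcal G$ has positive Lebesgue measure in every interval of simple frequencies on which $\rr$ is not constant. In particular, $\mathcal G$ has positive measure whenever $N$ is constant, $|N|\ne\ff$, and $\partial\Omega$ has positive curvature.

\textup{(b)} We have $\indic_{\mathcal G}(P)=0$. Hence, on the simple frequencies with irrational rotation number, every spectral measure of $P$ is concentrated on a set of Hausdorff dimension zero, and has no absolutely continuous part.
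\end{theorem}

\Remarks 1. Nothing is assumed about the rays that leave the meridional planes. Their dynamics need not be integrable, and they are excited by a general forcing $F$.

\noindent 2. In the planar problem with constant $N$, every Diophantine rotation number gives a bounded response \cite{Li23}. This is false in three dimensions, already in the ball (see \S\ref{sec:example}). So $\mathcal Z$ cannot be taken to consist only of frequencies with non-Diophantine rotation number.

\noindent 3. We do not treat frequencies with rational rotation number, where attractors are expected, or containers without rotational symmetry.

\subsection{Related mathematical work}
The relation between circle maps and the Dirichlet problem for the planar wave equation goes back to John \cite{Joh41} and Arnol'd \cite{Arn61}. For the spectrum of the planar Poincar\'e operator see Ralston \cite{Ral73} and Fokin \cite{Fok94}. Forced waves with attractors were analyzed on closed surfaces by Colin de Verdi\`ere--Saint-Raymond \cite{CS20} and Dyatlov--Zworski \cite{DZ19}, in planar domains in \cite{DWZ25}, and at low viscosity by J\'ez\'equel--Wang \cite{JW26}.

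The closest earlier work is that of Li \cite{Li23}. He proved the analogues of \eqref{eq:flat} and of the energy bound for planar domains with constant $N$ and Diophantine rotation number. Colin de Verdi\`ere--Li \cite{CL23} gave a shorter proof, by constructing a right inverse on smooth functions. We take from \cite{Li23} the central idea: smooth conjugation of $b$ to a Diophantine rotation gives control of high frequencies, and this makes the spectral measure vanish to infinite order. The deductions in \S\ref{sec:evolution} follow \cite{CL23}.

In three dimensions, completeness of the polynomial modes was proved for the ball by Ivers--Jackson--Winch \cite{IJW15} and for ellipsoids by Backus--Rieutord \cite{BR17}; see also Colin de Verdi\`ere--Vidal \cite{CV23}. Troitskaya \cite{Tro94} found continuous spectrum in containers with edges, and Patel \cite{Pat26} studied rotationally symmetric geometries with flat ends. To our knowledge, smooth solvability and bounded energy were not known at any hyperbolic frequency for a three-dimensional container without explicit modes.

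The planar proofs do not extend directly. At azimuthal wave number $m$, the meridional equation contains a potential of size $m^2$ that is singular on the axis, and a boundary term of size $m$. It no longer reduces to a cohomological equation, and all estimates must be summed over $m$. We use the conjugation instead to map $X$ onto the ball. The singular potential is carried to that of the ball, up to a smooth error. We then expand in polynomials and use the Diophantine condition to find long runs of nonresonant degrees, which a solution cannot cross. Separation of resonant sites is a familiar device from Fr\"ohlich--Spencer \cite{FS83} and Craig--Wayne \cite{CW93}. The degrees below such a run are controlled by the spectral theorem alone.

\subsection{Organization of the paper}\

\noindent\textbf{\S\ref{sec:dynamics}}: The conjugation theorem is used to straighten the meridional section. We also estimate the set of Diophantine frequencies and work out an example.

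\noindent\textbf{\S\ref{sec:poly}}: We decompose $H^1$ of the ball by degree and describe the constant coefficient problem in each degree.

\noindent\textbf{\S\ref{sec:reduction}}: The Poincar\'e problem in $X$ is written as a perturbation of that problem.

\noindent\textbf{\S\ref{sec:high}}: We prove that truncation at a suitable degree produces a negligible error.

\noindent\textbf{\S\ref{sec:stationary}}: We define the exceptional frequencies and construct smooth solutions.

\noindent\textbf{\S\ref{sec:evolution}}: The three theorems are deduced.

Constants may depend on $X,\ff,N,\lambda$, but never on the integers $n,m,K$ used below.

\section{Dynamical preliminaries}\label{sec:dynamics}

\subsection{One-dimensional dynamics}
We use the following theorem of Herman \cite{Her79} and Yoccoz \cite{Yoc84}.

\begin{proposition}\label{prop:HY}
An orientation preserving $C^\infty$ diffeomorphism of the circle with Diophantine rotation number is conjugate to a rotation by a $C^\infty$ diffeomorphism.
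\end{proposition}

We also use Whitney's theorem \cite{Whi43}: a smooth function of $(S,Z)$ that is even in $S$ is a smooth function of $(S^2,Z)$. The next lemma is a symmetric version of the classical reduction to a model domain \cite{Joh41,Arn61}.

\begin{lemma}\label{lem:straighten}
Let $\lambda$ be simple, with $\rr(\lambda)$ Diophantine. There are $\vartheta\in(0,\pi/2)$ and an increasing diffeomorphism $h:\R\to\R$ such that the equations
\begin{equation}\label{eq:straighten}
z(x_3)\pm s=h(Y_\pm),\qquad Y_\pm:=Z\cos\vartheta\pm S\sin\vartheta,
\end{equation}
define a diffeomorphism $(S,Z)\mapsto(s,x_3)$ from the closed unit disk onto $\overline\Omega$. Moreover, $\rr(\lambda)=\pm2\vartheta/\pi\mod\Z$.
\end{lemma}

\begin{proof}
1. By Proposition~\ref{prop:HY} there is a smooth coordinate $\theta\in\R/2\pi\Z$ on $\partial\Omega$ in which $b(\theta)=\theta+\rho$, with $\rho/2\pi$ irrational. Since $\ell^\pm\circ\mathsf R=\ell^\mp$, we have $\mathsf R\gamma^\pm\mathsf R=\gamma^\mp$. Thus each of the maps $g=\gamma^+,\gamma^-,\mathsf R$ satisfies $g\circ b=b^{-1}\circ g$. Then $g(\theta)+\theta$ is continuous and invariant under an irrational rotation, so it is constant.

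Place the upper pole at $\theta=0$. Then $\mathsf R(\theta)=-\theta$ and the lower pole is at $\theta=\pi$. Let $\vartheta$ be the maximum point of $\ell^+$. Replacing $\theta$ by $-\theta$ if necessary, we may assume that $\vartheta\in[0,\pi]$. We have $\gamma^\pm(\theta)=\pm2\vartheta-\theta$, so $b(\theta)=\theta+4\vartheta$. This gives the formula for $\rr(\lambda)$.

\noindent 2. The function $\ell^+$ is even about $\vartheta$ and about $\vartheta+\pi$. By Whitney's theorem, $\ell^+=h(\cos(\theta-\vartheta))$ with $h\in C^\infty([-1,1])$. These two points are the only critical points and they are nondegenerate, so $h'>0$ on $[-1,1]$. Extend $h$ to a diffeomorphism of $\R$. By symmetry,
\begin{equation}\label{eq:bdry}
\ell^\pm=h(\cos(\theta\mp\vartheta))\quad\text{on }\partial\Omega.
\end{equation}
Since $\ell^+\not\equiv\ell^-$, we have $\vartheta\neq0,\pi$. The values of $z$ at the upper and lower poles are $h(\cos\vartheta)$ and $h(-\cos\vartheta)$, so $\cos\vartheta>0$.

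\noindent 3. Extend $z$ to a diffeomorphism of $\R$. Then \eqref{eq:straighten} defines a diffeomorphism of the plane. By \eqref{eq:bdry}, it sends $(S,Z)=(\sin\theta,\cos\theta)$ to the point of $\partial\Omega$ with coordinate $\theta$. It therefore maps the unit disk onto $\Omega$.
\end{proof}

\subsection{Dependence on the frequency}
For constant $N$, the following monotonicity is in \cite[\S2.2]{DWZ25}.

\begin{lemma}\label{lem:monotone}
At simple frequencies, $\partial_\lambda b$ does not vanish on $\partial\Omega$.
\end{lemma}

\begin{proof}
We have $\partial_\lambda(c^2)=-2\lambda(N^2-\ff^2)/(\lambda^2-\ff^2)^2$, which does not vanish on $\overline X$ for $\lambda\in\mathcal I$. So $\dot z:=\partial_\lambda z=\partial_\lambda\ell^+$ is a function of $x_3$ with nonvanishing derivative. Differentiating $\ell^+\circ\gamma^+=\ell^+$ gives
\[
(\partial_\theta\ell^+)(\gamma^+(\theta))\,\partial_\lambda\gamma^+(\theta)=\dot z(\theta)-\dot z(\gamma^+(\theta)).
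\]
Two distinct points with the same value of $\ell^+$ have different heights. Hence $\partial_\lambda\gamma^+\ne0$ away from the critical points of $\ell^+$. A critical point $\theta_0(\lambda)$ is fixed by $\gamma^+$, and $\partial_\theta\gamma^+(\theta_0)=-1$. Therefore
\[
\partial_\lambda\gamma^+(\theta_0)=2\partial_\lambda\theta_0=-2\,\partial_\theta\dot z(\theta_0)/\partial_\theta^2\ell^+(\theta_0).
\]
This is nonzero, because $\partial\Omega$ is not horizontal at $\theta_0$. Finally, $b=g\circ g$ where $g=\gamma^+\circ\mathsf R$ preserves orientation and $\partial_\lambda g$ has a constant sign. The claim follows from the chain rule.
\end{proof}

Statements like the next one are well known for families of circle maps; see Herman \cite{Her77} and Tsujii \cite{Tsu92}.

\begin{lemma}\label{lem:measure}
\textup{(a)} The set $\mathcal Z_1$ of simple frequencies at which $\rr$ is irrational but not Diophantine has Hausdorff dimension zero.

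\textup{(b)} If $\rr$ is not constant on an interval of simple frequencies, then it is Diophantine on a subset of that interval of positive measure.
\end{lemma}

\begin{proof}
It suffices to work on a compact interval $\mathcal J$ of simple frequencies. By Lemma~\ref{lem:monotone}, we can choose the orientation and a smooth lift so that $\partial_\lambda\mathbf b\ge c_1>0$. Then $\partial_\lambda\mathbf b^q\ge c_1$ for all $q\ge1$, and the real-valued rotation number $\rr$ is continuous and nondecreasing.

\noindent 1. Fix $k\ge3$ and let $\lambda\in\mathcal Z_1$ be interior to $\mathcal J$. There are infinitely many fractions $j/q$ with $0<|\rr(\lambda)-j/q|<q^{-k}$. For each of them there is a $\theta$ with $\mathbf b^q(\theta,\lambda)-\theta=q\rr(\lambda)$. If $q$ is large, it follows that $\mathbf b^q(\theta,\lambda')=\theta+j$ for some $\lambda'$ with $|\lambda'-\lambda|\le q^{1-k}/c_1$. Then $\rr(\lambda')=j/q$, so $\lambda$ is within $q^{1-k}/c_1$ of an endpoint of the interval $\rr^{-1}(j/q)$. For each $q$ there are $O(q)$ such endpoints. Since $\sum_qq^{1+(1-k)\sigma}<\infty$ for $\sigma>2/(k-1)$, the dimension is at most $2/(k-1)$. Let $k\to\infty$.

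\noindent 2. Let $D\subset\mathcal J$ be the set where $\rr$ is Diophantine, and let $\lambda\in D$. In the coordinate given by Proposition~\ref{prop:HY}, we have $|\mathbf b(\theta,\lambda')-\theta-\rr(\lambda)|\le C_\lambda|\lambda'-\lambda|$ for all $\theta$ and all $\lambda'\in\mathcal J$. Hence $|\rr(\lambda')-\rr(\lambda)|\le C_\lambda|\lambda'-\lambda|$. So $D$ is a countable union of sets on which $\rr$ is Lipschitz. If $D$ were null, then $\rr(D)$ would be null. But $\rr(D)$ has full measure in the interval $\rr(\mathcal J)$.
\end{proof}

\subsection{Example}\label{sec:example}
Let $X$ be the unit ball, with $\ff=1$ and $N=0$. Then $\mathcal I=(0,1)$, and Lemma~\ref{lem:straighten} holds with $h$ linear and $\lambda=\cos\vartheta$. Put $\zeta=x_1-ix_2$ and consider the classical toroidal mode
\[
u=\zeta^2e_3-x_3\zeta\,(1,-i,0),\qquad u_4=0.
\]
It is divergence free and tangent to the sphere, and $\mathcal Au=\frac13\big(u-\nabla(x_3\zeta^2)\big)$. So $\lambda=1/3$ is an eigenvalue of $P$, and a smooth forcing at this frequency can produce unbounded energy. On the other hand, $\rr(1/3)=\pm\frac2\pi\arccos\frac13$. The number $e^{i\vartheta}=(1+2\sqrt2\,i)/3$ is algebraic and is not a root of unity, so $\rr(1/3)$ is Diophantine by Baker's theorem on linear forms in logarithms \cite[Theorem 3.1]{Bak75}.

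\section{Polynomial analysis on the ball}\label{sec:poly}

\subsection{Decomposition by degree}
Let $\B\subset\R^3_y$ be the unit ball and $\Pol_n$ the space of polynomials of degree at most $n$, with $\Pol_n=\{0\}$ for $n<0$. We use three standard inequalities, valid for $n\ge1$:
\begin{gather}
\inf_{q\in\Pol_n}\|f-q\|_{L^2(\B)}\le Cn^{-1}\|f\|_{H^1(\B)},\label{eq:J1}\\
\inf_{q\in\Pol_n}\|f-q\|_{L^\infty(\B)}\le C_kn^{-k}\|f\|_{C^k(\overline\B)},\label{eq:J2}\\
\|q\|_{C^k(\overline\B)}\le C_kn^{2k+3}\|q\|_{L^2(\B)},\qquad q\in\Pol_n.\label{eq:Markov}
\end{gather}
The first two are Jackson's inequalities on a cube \cite{CQ82,Tim63}, applied to an extension of $f$. The third follows from Kellogg's inequality $\|\nabla q\|_{L^\infty(\B)}\le n^2\|q\|_{L^\infty(\B)}$ \cite{Kel28}, which also shows that $|q|\ge\frac12\|q\|_{L^\infty}$ on a set of volume at least $C^{-1}n^{-6}$.

Equip $H^1(\B)$ with the equivalent inner product
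\[
\langle p,q\rangle_1:=\int_\B\nabla p\cdot\nabla\bar q+\Big(\int_{\Sph}p\Big)\Big(\int_{\Sph}\bar q\Big).
\]
Let $\W_n$ be the orthogonal complement of $\Pol_{n-1}$ in $\Pol_n$, and let $Q_n$ be the orthogonal projection onto $\W_n$. Then $H^1(\B)=\bigoplus_{n\ge0}\W_n$. For $n\ge1$, elements of $\W_n$ have mean zero on $\Sph$.

Let $\phi$ be the azimuthal angle and $H^1_m$ the space of $p\in H^1$ with $\partial_\phi p=imp$. The spaces $\W_n$ are rotation invariant, so $\W_n=\bigoplus_{|m|\le n}\W_{n,m}$ with $\W_{n,m}:=\W_n\cap H^1_m$.

\begin{lemma}\label{lem:shell}
Let $n\ge1$ and $p\in\W_n$.
\begin{enumerate}
\item[(a)] $\nabla p$ is orthogonal to $(\Pol_{n-2})^3$ in $L^2(\B)$.
\item[(b)] $p|_{\Sph}$ is a spherical harmonic of degree $n$, and $\|p\|_{L^2(\Sph)}\le n^{-1/2}\|p\|_1$.
\item[(c)] $p$ is orthogonal to $\Pol_{n-3}$ in $L^2(\B)$, and $\|p\|_{L^2(\B)}\le Cn^{-1}\|p\|_1$.
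\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v\in(\Pol_{n-2})^3$. Since $\Delta:\Pol_{n-1}\to\Pol_{n-3}$ is onto, there is $q_1\in\Pol_{n-1}$ with $\Delta q_1=\dv v$. On $\Sph$, the function $y\cdot(v-\nabla q_1)$ has mean zero and degree at most $n-1$. So it is the normal derivative of a harmonic polynomial $q_2\in\Pol_{n-1}$. The field $v-\nabla(q_1+q_2)$ is divergence free and tangent to $\Sph$. Hence $\int\nabla p\cdot\bar v=\langle p,q_1+q_2\rangle_1=0$.

\noindent (b) If $H$ is harmonic and homogeneous of degree $j\ge1$, then $\langle p,H\rangle_1=j\int_{\Sph}p\bar H$. So $p|_{\Sph}$ has no components of degree $j<n$. If $H$ is the harmonic extension of $p|_{\Sph}$, then $n\|p\|^2_{L^2(\Sph)}=\|\nabla H\|^2_{L^2}\le\|\nabla p\|^2_{L^2}$.

\noindent (c) Write an element of $\Pol_{n-3}$ as $\Delta q$ with $q\in\Pol_{n-1}$. By (b),
\[
\int_\B p\,\Delta\bar q=\int_{\Sph}p\,(y\cdot\nabla\bar q)-\langle p,q\rangle_1=0.
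\]
Thus $\|p\|_{L^2}=\inf_{q\in\Pol_{n-3}}\|p-q\|_{L^2}$, and \eqref{eq:J1} gives the bound.
\end{proof}

\subsection{The model operator}
For $\vartheta\in(0,\pi/2)$ put
\[
G:=\diag(\cos^2\vartheta,\cos^2\vartheta,-\sin^2\vartheta),
\]
and define a self-adjoint operator $T$ on $H^1(\B)$ by
\[
\langle Tp,q\rangle_1:=\int_\B G\nabla p\cdot\nabla\bar q.
\]
By Lemma~\ref{lem:shell}(a) and rotation invariance, $T$ preserves each $\W_{n,m}$. For $n\ge1$, its restriction is
\begin{equation}\label{eq:Tnm}
T_{n,m}=\cos^2\vartheta-E_{n,m},\qquad\text{where}\quad\langle E_{n,m}p,q\rangle_1=\int_\B\partial_3p\,\partial_3\bar q.
\end{equation}
The self-adjoint operator $E_{n,m}$ does not depend on $\vartheta$.

Write the normalized spherical harmonics as $Y_n^m=\yy(t)e^{im\phi}$, where $t$ is the colatitude and $\yy=\yy_{n,m}$ is real. Let $\tau:\W_{n,m}\to L^2(\Sph)$ be the trace map. The next lemma is a form of Bryan's dispersion relation \cite{Bry89}. We derive it using ridge polynomials, whose orthogonality on the ball is well known \cite{Pet98}.

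\begin{lemma}\label{lem:Bryan}
Let $n\ge1$, $|m|\le n$, and suppose that $\yy'(\vartheta)\ne0$. Then $T_{n,m}$ is invertible and
\[
\|\tau T_{n,m}^{-1}\tau^*\|_{L^2(\Sph)\to L^2(\Sph)}=\frac{|\yy(\vartheta)|}{\sin\vartheta\cos\vartheta\,|\yy'(\vartheta)|}.
\]
\end{lemma}

\begin{proof}
1. Let $L_n$ be the Legendre polynomial and $e$ a unit vector. The integral of $q\in\Pol_{n-2}$ over the slice $\B\cap\{y\cdot e=a\}$ is $1-a^2$ times a polynomial in $a$ of degree at most $n-2$. The polynomial $L_n'$ is orthogonal to all such functions on $[-1,1]$. Hence $\nabla L_n(y\cdot e)$ is orthogonal to $\nabla\Pol_{n-1}$. Since $L_n(y\cdot e)$ has mean zero on $\Sph$, it belongs to $\W_n$.

Now take $e=(\sin\vartheta\cos\psi,\sin\vartheta\sin\psi,\cos\vartheta)$, so that
\[
Ge\cdot e=0,\qquad Ge=\sin\vartheta\cos\vartheta\,\partial_\vartheta e.
\]
Define
\[
\Phi(y):=\frac{2n+1}{8\pi^2}\int_0^{2\pi}L_n(y\cdot e)\,e^{im\psi}\,d\psi\in\W_{n,m}.
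\]
The first identity gives $\dv G\nabla\Phi=0$. The second gives $y\cdot G\nabla\Phi=\sin\vartheta\cos\vartheta\,\partial_\vartheta\Phi$. By the addition theorem for spherical harmonics,
\begin{equation}\label{eq:Cauchy}
\Phi=\yy(\vartheta)Y_n^m,\qquad y\cdot G\nabla\Phi=\sin\vartheta\cos\vartheta\,\yy'(\vartheta)Y_n^m\qquad\text{on }\Sph.
\end{equation}
Integrating by parts, we obtain
\begin{equation}\label{eq:TPhi}
T_{n,m}\Phi=\sin\vartheta\cos\vartheta\,\yy'(\vartheta)\,\tau^*Y_n^m.
\end{equation}
The right-hand side is nonzero, since $\W_{n,m}$ contains the harmonic extension of $Y_n^m$.

\noindent 2. Suppose that $p\in\W_{n,m}$ and $Tp=0$. Then $\dv G\nabla p=0$, and the homogeneous part of $p$ of degree $n$ solves the same equation. A complex rescaling of $y_3$ turns this equation into Laplace's equation. So its homogeneous polynomial solutions of degree $n$ and azimuthal number $m$ form a space of dimension one. An element of $\W_n$ is determined by its part of degree $n$. Hence $p$ is a multiple of $\Phi$, and \eqref{eq:TPhi} shows that $p=0$.

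Thus $T_{n,m}$ is invertible. The range of $\tau$ is spanned by $Y_n^m$, so the formula for the norm follows from \eqref{eq:Cauchy} and \eqref{eq:TPhi}.
\end{proof}

\section{Reduction to the ball}\label{sec:reduction}
In \S\S\ref{sec:reduction}--\ref{sec:stationary}, $\lambda$ is a simple frequency with Diophantine rotation number, and $\vartheta,h$ are given by Lemma~\ref{lem:straighten}.

\subsection{The pressure equation}
Since $\mathcal A^2=\diag(\ff^2,\ff^2,N^2,N^2)$, the matrix $\mathcal A-\lambda$ has the smooth inverse $(\mathcal A+\lambda)(\mathcal A^2-\lambda^2)^{-1}$ on $\overline X$. For $p,q\in H^1(X)$ define
\begin{equation}\label{eq:a}
\begin{aligned}
\mathfrak a(p,q)&:=\frac{\ff^2-\lambda^2}{\lambda}\big\langle(\mathcal A-\lambda)^{-1}\nabla p,\nabla q\big\rangle_{L^2}\\
&\phantom{:}=\int_X\Big(\nabla'p\cdot\nabla'\bar q-c^{-2}\partial_3p\,\partial_3\bar q-\frac{i\ff}{\lambda}(\partial_1p\,\partial_2\bar q-\partial_2p\,\partial_1\bar q)\Big)dx,
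\end{aligned}
\end{equation}
where $\nabla'=(\partial_1,\partial_2)$. This form vanishes on constants, so we also use
\[
\mathfrak a_1(p,q):=\mathfrak a(p,q)+\Big(\int_Xp\Big)\Big(\int_X\bar q\Big).
\]
Both forms are bounded, Hermitian and rotation invariant.

\begin{lemma}\label{lem:pressure}
Let $F\in C^\infty(\overline X;\C^4)$. Suppose that $p\in C^\infty(\overline X)$ satisfies
\begin{equation}\label{eq:pressure}
\mathfrak a_1(p,q)=\frac{\ff^2-\lambda^2}{\lambda}\big\langle(\mathcal A-\lambda)^{-1}F,\nabla q\big\rangle_{L^2}\quad\text{for all }q\in H^1(X).
\end{equation}
Then $V:=(\mathcal A-\lambda)^{-1}(F-\nabla p)$ lies in $\Hs^\infty$ and $(P-\lambda)V=\Pi F$.
\end{lemma}

\begin{proof}
Taking $q=1$ gives $\int_Xp=0$. Then \eqref{eq:pressure} says that $V$ is orthogonal to all gradients. Apply $\Pi$ to the identity $(\mathcal A-\lambda)V=F-\nabla p$.
\end{proof}

\subsection{Change of variables}
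Put $\mathscr K:=L^2(\B)\oplus L^2(\Sph)$ and let $\iota:H^1(\B)\to\mathscr K$ be the map $\iota p:=(p,p|_{\Sph})$.

\begin{proposition}\label{prop:reduction}
There are a diffeomorphism $\Psi:\overline\B\to\overline X$ commuting with rotations about the vertical axis, and real rotation invariant functions $w>0$, $V_0,V_1,V_2,B_0,B_1$ in $C^\infty(\overline\B)$, with the following property. Write $\tilde p:=w\cdot(p\circ\Psi)$. Then for all $m\in\Z$ and $p,q\in H^1_m(X)$,
\begin{equation}\label{eq:reduction}
\mathfrak a_1(p,q)=\langle T\tilde p,\tilde q\rangle_1+\langle\mathcal V_m\iota\tilde p,\iota\tilde q\rangle_{\mathscr K},
\end{equation}
where
\[
\mathcal V_m(f_1,f_2):=\Big((V_0+m^2V_1)f_1+V_2\int_\B V_2f_1,\ (B_0+mB_1)f_2\Big).
\]
\end{proposition}

\begin{proof}
1. In \eqref{eq:straighten}, $x_3$ is an even function of $S$, and $s=\kappa S$ with
\[
\kappa(S,Z)=\sin\vartheta\int_0^1h'\big(aY_++(1-a)Y_-\big)\,da>0.
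\]
The function $\kappa$ is also even in $S$. Put $S=|y'|$ and $Z=y_3$. By Whitney's theorem, smooth functions of $(S,Z)$ that are even in $S$ become smooth functions of $y$. So $\Psi(y):=(\kappa y',x_3)$ is a smooth bijection $\overline\B\to\overline X$. Its differential is invertible off the axis by Lemma~\ref{lem:straighten}. On the axis it equals $\diag(\kappa,\kappa,\partial_Zx_3)$, which is invertible too.

\noindent 2. By density, we may assume that $p,q$ are smooth. In the coordinates $(s,z,\phi)$, the first two terms of \eqref{eq:a} contribute
\begin{equation}\label{eq:cyl}
\int\big(\partial_sp\,\partial_s\bar q-\partial_zp\,\partial_z\bar q+m^2s^{-2}p\bar q\big)\frac sc\,ds\,dz\,d\phi.
\end{equation}
The density $(\partial_sp\,\partial_s\bar q-\partial_zp\,\partial_z\bar q)\,ds\,dz$ keeps its form when $z+s$ and $z-s$ are reparametrized separately. Hence
\[
(\partial_sp\,\partial_s\bar q-\partial_zp\,\partial_z\bar q)\,ds\,dz=(\cot\vartheta\,\partial_Sp\,\partial_S\bar q-\tan\vartheta\,\partial_Zp\,\partial_Z\bar q)\,dS\,dZ.
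\]
Next, $ds\,dz=h'(Y_+)h'(Y_-)\sin\vartheta\cos\vartheta\,dS\,dZ$, so
\[
\frac{ds\,dz}{s^2}=\chi\cot\vartheta\,\frac{dS\,dZ}{S^2},\qquad \chi:=\frac{h'(Y_+)h'(Y_-)\sin^2\vartheta}{\kappa^2}.
\]
The function $\chi$ is even in $S$ and equals $1$ at $S=0$. This is the cancellation on the axis: it shows that
\[
V_1:=\cos^2\vartheta\,\frac{\chi-1}{S^2}
\]
is smooth on $\overline\B$. Define $w>0$ by $w^2=\kappa/(c\sin\vartheta\cos\vartheta)$. Suppressing the composition with $\Psi$, we find that \eqref{eq:cyl} equals
\[
\int_\B w^2\big(G\nabla p\cdot\nabla\bar q+m^2V_1p\bar q\big)\,dy.
\]
An integration by parts gives
\[
\int_\B w^2G\nabla p\cdot\nabla\bar q=\langle T\tilde p,\tilde q\rangle_1+\int_\B\frac{\dv G\nabla w}{w}\,\tilde p\,\overline{\tilde q}-\int_{\Sph}\frac{y\cdot G\nabla w}{w}\,\tilde p\,\overline{\tilde q}.
\]
This defines $V_0$ and $B_0$.

\noindent 3. The $s$-component of the normal to $\partial\Omega$ is odd under $\mathsf R$. So $(\mathbf n_1,\mathbf n_2)=\varrho x'$ for a smooth rotation invariant function $\varrho$ on $\partial X$. By the divergence theorem, the last term of \eqref{eq:a} equals
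\[
-\frac{i\ff}{\lambda}\int_{\partial X}(\mathbf n_2\partial_1p-\mathbf n_1\partial_2p)\,\bar q=-\frac{m\ff}{\lambda}\int_{\partial X}\varrho\,p\bar q.
\]
Pulling back to $\Sph$ gives the term $mB_1$. Finally, $\int_Xp=\int_\B V_2\tilde p$ with $V_2=|\det d\Psi|/w$.
\end{proof}

Let $A$ be the bounded self-adjoint operator on $H^1(\B)$ defined by $\langle A\tilde p,\tilde q\rangle_1=\mathfrak a_1(p,q)$. It preserves each $H^1_m$, and
\begin{equation}\label{eq:A}
A=T+\iota^*\mathcal V_m\iota\quad\text{on }H^1_m,\qquad \|\mathcal V_m\|_{\mathscr K\to\mathscr K}\le C\langle m\rangle^2.
\end{equation}
The perturbation couples distant degrees only weakly.

\begin{lemma}\label{lem:offdiag}
For all $k$, $p\in\W_{n,m}$ and $q\in\W_{n',m}$,
\[
|\langle\mathcal V_m\iota p,\iota q\rangle_{\mathscr K}|\le C_k\langle m\rangle^2\langle n-n'\rangle^{-k}\|p\|_1\|q\|_1.
\]
\end{lemma}

\begin{proof}
By symmetry and \eqref{eq:A}, we may assume that $n\ge n'+4$. By \eqref{eq:J2}, each of the functions $V_j,B_j$ can be replaced by a polynomial of degree at most $n-n'-3$, with a uniform error $O(\langle n-n'\rangle^{-k})$. After this replacement, $p$ is paired only with elements of $\Pol_{n-3}$, on $\B$ or on $\Sph$. These pairings vanish by Lemma~\ref{lem:shell}(b) and (c).
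\end{proof}

\section{High frequency analysis}\label{sec:high}

\subsection{Nonresonant degrees}
The number $\alpha:=1-2\vartheta/\pi$ is Diophantine by Lemma~\ref{lem:straighten}. Let $c_0,\beta$ be its constants in Definition~\ref{def:dioph}. From now on $K$ is a large power of $2$. We call a degree $n\in[K,2K]$ \emph{nonresonant} if
\[
\dist\big((n+\tfrac12)\alpha,\Z\big)\ge\eta,\qquad \eta:=K^{-1/8}.
\]
Put
\[
\delta:=\frac1{16(1+\beta)},\qquad l:=\lfloor K^\delta\rfloor.
\]

\begin{lemma}\label{lem:run}
For large $K$ there is an integer $n_K\in[K+l,2K]$ such that all degrees in $[n_K-l,n_K]$ are nonresonant.
\end{lemma}

\begin{proof}
If $n\ne n'$ are both resonant, then $c_0|n-n'|^{-1-\beta}\le\dist((n-n')\alpha,\Z)<2\eta$. So $|n-n'|\ge C^{-1}K^{2\delta}$, which exceeds $2l+1$ for large $K$. Hence one of the intervals $[K,K+l]$ and $[K+l+1,K+2l+1]$ contains no resonant degree.
\end{proof}

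Let $\iota_{n,m}$ be the restriction of $\iota$ to $\W_{n,m}$.

\begin{lemma}\label{lem:nonres}
Let $K$ be large, $n\in[K,2K]$ nonresonant, and $|m|\le K^{1/16}$. Then $T_{n,m}$ is invertible, and
\[
\|T_{n,m}^{-1}\|\le CK^{9/8},\qquad \|\iota_{n,m}T_{n,m}^{-1}\|\le CK^{5/8},\qquad \|\iota_{n,m}T_{n,m}^{-1}\iota_{n,m}^*\|\le CK^{-3/8}.
\]
\end{lemma}

\begin{proof}
1. Put $\nu=n+\frac12$. The function $v(t)=\sqrt{\sin t}\,\yy(t)$ solves
\[
v''+\nu^2v=\frac{m^2-1/4}{\sin^2t}\,v,
\]
and it is even or odd about $t=\pi/2$. On $[\vartheta/2,\pi/2]$ we apply variation of constants and Gronwall's inequality, starting from $\pi/2$. Since $\langle m\rangle^2/\nu=O(K^{-7/8})$, we obtain
\[
v=a\big(\cos\Theta+O(K^{-7/8})\big),\qquad v'=a\nu\big(\sin\Theta+O(K^{-7/8})\big),
\]
where $a\ne0$ and $\Theta(t)=\nu(\frac\pi2-t)-\frac\pi2j$ for some $j\in\{0,1\}$. As $\sqrt{\sin t}\,\yy'=v'-\frac12v\cot t$, it follows that
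\[
\sqrt{\sin t}\,\yy'(t)=a\nu\big(\sin\Theta(t)+O(K^{-7/8})\big).
\]
Now $\Theta(\vartheta)=\frac\pi2(\nu\alpha-j)$, so $|\sin\Theta(\vartheta)|\ge\dist(\nu\alpha,\Z)\ge\eta$. Therefore, for large $K$,
\begin{equation}\label{eq:nozero}
|\yy'(t)|\ge\tfrac14|a|\nu\eta\quad\text{for }|t-\vartheta|\le\frac\eta{2\nu},\qquad\text{and}\qquad |\yy(\vartheta)|\le C|a|.
\end{equation}

\noindent 2. Apply Lemma~\ref{lem:Bryan} with $t$ in place of $\vartheta$. By \eqref{eq:nozero}, $\cos^2t$ is not an eigenvalue of $E_{n,m}$ when $|t-\vartheta|\le\eta/(2\nu)$. Since $E_{n,m}$ is self-adjoint and $\sin2\vartheta\ne0$, \eqref{eq:Tnm} gives
\[
\|T_{n,m}^{-1}\|\le C\nu/\eta\le CK^{9/8}.
\]
By Lemma~\ref{lem:shell}, the interior and boundary components of $\iota_{n,m}$ have norms $O(K^{-1})$ and $O(K^{-1/2})$. This gives the second bound.

For the third, write $\iota_{n,m}T_{n,m}^{-1}\iota_{n,m}^*$ as a $2\times2$ block operator on $\mathscr K$. The three blocks that involve the interior component are $O(K^{9/8-3/2})=O(K^{-3/8})$. The remaining block is $\tau T_{n,m}^{-1}\tau^*$. By Lemma~\ref{lem:Bryan} and \eqref{eq:nozero}, its norm is at most $C/(\nu\eta)=O(K^{-7/8})$.
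\end{proof}

\subsection{The main estimate}
Define the finite-dimensional spaces
\[
\mathcal E_K:=\bigoplus_{n\le n_K,\ |m|\le K^{1/16}}\W_{n,m}\subset\Pol_{2K},
\]
and let $Q^K$ be the orthogonal projection onto $\mathcal E_K$. The cutoff in $m$ commutes with $A$. The next proposition shows that the cutoff in $n$ is nearly harmless as well.

\begin{proposition}\label{prop:main}
For every $k$ there is a constant $C_k$ such that, for all large $K$ and all $p\in\mathcal E_K$,
\begin{equation}\label{eq:main}
\|(I-Q^K)Ap\|_1\le C_kK^2\Big\|\sum_{K\le n\le n_K}Q_nAp\Big\|_1+C_kK^{-k}\|p\|_1.
\end{equation}
\end{proposition}

\begin{proof}
1. Since $A$ and the projections preserve the mutually orthogonal spaces $H^1_m$, we may assume that $p\in H^1_m$ for a single $|m|\le K^{1/16}$. Put
\[
p_n:=Q_np,\qquad a_n:=\|\iota p_n\|_{\mathscr K},\qquad \Gamma:=\max_{K\le n\le n_K}\|Q_nAp\|_1.
\]
Note that $a_n=0$ for $n>n_K$. Fix an integer $J\ge1$ and put $d:=l/(J+1)$. Constants may now depend on $J$. Since $d$ grows like a positive power of $K$, Lemma~\ref{lem:offdiag} shows that the total coupling between degrees more than $d$ apart is $O(K^{-\infty})$.

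\noindent 2. Let $n\in[n_K-l,n_K]$. By \eqref{eq:A},
\[
T_{n,m}p_n=Q_nAp-\iota_{n,m}^*\mathcal V_m\sum_{|n'-n|\le d}\iota p_{n'}+e_n,\qquad \|e_n\|_1=O(K^{-\infty})\|p\|_1.
\]
Apply $\iota_{n,m}T_{n,m}^{-1}$ and use Lemma~\ref{lem:nonres}. We have $\|\mathcal V_m\|\le CK^{1/8}$, and the sum has at most $3K^{1/16}$ terms. Since $-\frac38+\frac18+\frac1{16}<-\frac18$, for large $K$ we obtain
\begin{equation}\label{eq:step}
a_n\le K^{-1/8}\max_{|n'-n|\le d}a_{n'}+R,\qquad R:=CK\Gamma+O(K^{-\infty})\|p\|_1.
\end{equation}

\noindent 3. For $0\le i\le J$ let
\[
M_i:=\max\{a_n\mid n\ge n_K-l+id\}.
\]
Then $M_0\le C\|p\|_1$, and \eqref{eq:step} gives $M_i\le K^{-1/8}M_{i-1}+R$ for $i\ge1$. Therefore
\begin{equation}\label{eq:top}
\max_{n\ge n_K-d}a_n=M_J\le CK^{-J/8}\|p\|_1+2R.
\end{equation}

\noindent 4. Since $T$ preserves $\mathcal E_K$,
\[
(I-Q^K)Ap=\sum_{n>n_K}\sum_{n'\le n_K}Q_n\iota^*\mathcal V_m\iota p_{n'}.
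\]
The terms with $n'<n_K-d$ contribute $O(K^{-\infty})\|p\|_1$. The others contribute at most $C\langle m\rangle^2(d+1)M_J\le CKM_J$. By \eqref{eq:top},
\[
\|(I-Q^K)Ap\|_1\le CK^2\Gamma+CK^{1-J/8}\|p\|_1.
\]
Take $J=8(k+1)$.
\end{proof}

\section{The stationary problem}\label{sec:stationary}

\subsection{Exceptional frequencies}
The embedding $\mathbf j:H^2(X;\C^4)\to L^2(X;\C^4)$ is Hilbert--Schmidt, because $X$ has dimension three. Hence
\[
\mu(E):=\|\indic_E(P)\,\Pi\,\mathbf j\|^2_{\mathrm{HS}}
\]
defines a finite Borel measure on $\R$. Let $\mathcal Z_0$ be the Borel set of $\lambda\in\R$ for which there are no $C,\sigma>0$ such that
\begin{equation}\label{eq:Holder}
\mu([\lambda-\epsilon,\lambda+\epsilon])\le C\epsilon^\sigma\quad\text{for all }\epsilon>0.
\end{equation}

\begin{lemma}\label{lem:Z0}
The set $\mathcal Z_0$ has Hausdorff dimension zero and contains all eigenvalues of $P$.
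\end{lemma}

\begin{proof}
Fix $\sigma>0$. Each point of $\mathcal Z_0$ is the center of arbitrarily short intervals $I$ with $\mu(I)\ge|I|^\sigma$. By Vitali's covering lemma, the $\sigma$-dimensional Hausdorff measure of $\mathcal Z_0$ is at most $C_\sigma\mu(\R)$. This proves the first claim. If \eqref{eq:Holder} holds, then $\indic_{\{\lambda\}}(P)\Pi$ vanishes on the dense subspace $H^2$, so $\lambda$ is not an eigenvalue.
\end{proof}

Outside $\mathcal Z_0$, a polynomial cannot be a very accurate quasimode. This is the only information we need about the degrees below $K$.

\begin{lemma}\label{lem:quasimode}
If $\lambda\notin\mathcal Z_0$, there are $C,M>0$ such that
\begin{equation}\label{eq:quasimode}
\|\tilde p\|_1\le Cn^M\|A\tilde p\|_1\quad\text{for all }n\ge1,\ \tilde p\in\Pol_n.
\end{equation}
\end{lemma}

\begin{proof}
1. Let $p$ be the function on $X$ that corresponds to $\tilde p$, and put $\rho:=\|A\tilde p\|_1$. Then $|\mathfrak a_1(p,q)|\le C\rho\|q\|_{H^1(X)}$. Taking $q=1$ gives $|\int_Xp|\le C\rho$. Taking $q$ of mean zero and using Poincar\'e's inequality gives $|\mathfrak a(p,q)|\le C\rho\|\nabla q\|_{L^2}$, and this extends to all $q\in H^1(X)$.

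Put $U:=(\mathcal A-\lambda)^{-1}\nabla p$. The range of $I-\Pi$ consists of gradients, so \eqref{eq:a} gives $\|(I-\Pi)U\|_{L^2}\le C\rho$. Since $\Pi(\mathcal A-\lambda)U=\Pi\nabla p=0$,
\[
\|(P-\lambda)\Pi U\|_{L^2}=\|\Pi(\mathcal A-\lambda)(I-\Pi)U\|_{L^2}\le C\rho.
\]

\noindent 2. Let $0<\epsilon\le1$, and split $\Pi U$ into its spectral parts inside and outside $[\lambda-\epsilon,\lambda+\epsilon]$. By \eqref{eq:Holder} and Step 1,
\[
\|U\|_{L^2}\le C\epsilon^{\sigma/2}\|U\|_{H^2}+C\epsilon^{-1}\rho.
\]
Poincar\'e's inequality gives $\|\tilde p\|_1\le C(\|U\|_{L^2}+\rho)$. By \eqref{eq:Markov}, $\|U\|_{H^2}\le Cn^9\|\tilde p\|_1$. Therefore
\[
\|\tilde p\|_1\le C\epsilon^{\sigma/2}n^9\|\tilde p\|_1+C\epsilon^{-1}\rho.
\]
Taking $\epsilon$ to be a small constant times $n^{-18/\sigma}$ proves \eqref{eq:quasimode} with $M=18/\sigma$.
\end{proof}

\subsection{Smooth solvability}

\begin{proposition}\label{prop:solve}
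Let $\lambda\notin\mathcal Z_0$ be simple, with $\rr(\lambda)$ Diophantine. Then $P-\lambda:\Hs^\infty\to\Hs^\infty$ is bijective.
\end{proposition}

\begin{proof}
1. Injectivity follows from Lemma~\ref{lem:Z0}. Let $F\in\Hs^\infty$. By Lemma~\ref{lem:pressure}, it suffices to find a smooth solution of \eqref{eq:pressure}. In the variables of Proposition~\ref{prop:reduction}, that equation reads $A\tilde p=g$, where
\[
\langle g,\tilde q\rangle_1=\int_\B\big(v\cdot\nabla\overline{\tilde q}+v_0\overline{\tilde q}\big),\qquad v\in C^\infty(\overline\B;\C^3),\quad v_0\in C^\infty(\overline\B).
\]
By Lemma~\ref{lem:shell}(a), (c) and \eqref{eq:J2}, we have $\|Q_ng\|_1=O(n^{-\infty})$. Since $|m|\le n$ on $\W_n$, the space $\mathcal E_K$ contains every $\W_n$ with $n\le K^{1/16}$. Hence
\begin{equation}\label{eq:tail}
\|(I-Q^K)g\|_1=O(K^{-\infty}).
\end{equation}

\noindent 2. Let $p\in\mathcal E_K$. By Lemma~\ref{lem:quasimode} and Proposition~\ref{prop:main} with a fixed $k\ge M+1$,
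\[
\|p\|_1\le CK^M\|Ap\|_1\le CK^{M+2}\|Q^KAp\|_1+CK^{-1}\|p\|_1.
\]
For large $K$ the last term can be absorbed. So $Q^KA$ is injective, and hence invertible, on the finite-dimensional space $\mathcal E_K$. There is therefore $p^K\in\mathcal E_K$ with
\[
Q^KAp^K=Q^Kg,\qquad \|p^K\|_1\le CK^{M+2}\|g\|_1.
\]

\noindent 3. For $n\le n_K$ we have $Q_nAp^K=Q_nQ^Kg$. Apply Proposition~\ref{prop:main} to $p^K$, now with arbitrary $k$. The rapid decay of $\|Q_ng\|_1$ gives $\|(I-Q^K)Ap^K\|_1=O(K^{-\infty})$. Together with \eqref{eq:tail}, this shows that
\begin{equation}\label{eq:residual}
\|Ap^K-g\|_1=O(K^{-\infty}).
\end{equation}

\noindent 4. The difference $p^{2K}-p^K$ lies in $\Pol_{4K}$. By \eqref{eq:quasimode} and \eqref{eq:residual}, its $H^1$ norm is $O(K^{-\infty})$. By \eqref{eq:Markov}, so is its norm in every $C^k(\overline\B)$. Thus $p^K$ converges in $C^\infty(\overline\B)$ as $K\to\infty$ through the powers of $2$. By \eqref{eq:residual}, the limit solves $A\tilde p=g$.
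\end{proof}

\section{Evolution problem}\label{sec:evolution}

\subsection{Spectral measure near \texorpdfstring{$\lambda$}{lambda}}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Put $\mathcal Z:=\mathcal Z_0\cup\mathcal Z_1$. This is a Borel set, and it has Hausdorff dimension zero by Lemmas~\ref{lem:measure}(a) and~\ref{lem:Z0}. If $\lambda\in\mathcal G$, then $\rr(\lambda)$ is Diophantine and $\lambda\notin\mathcal Z_0$. So $P-\lambda$ is bijective on $\Hs^\infty$ by Proposition~\ref{prop:solve}.

Given $F\in\Hs^\infty$ and an integer $k\ge1$, let $F_k\in\Hs^\infty$ solve $(P-\lambda)^kF_k=F$. Then $d\mu_F(x)=|x-\lambda|^{2k}\,d\mu_{F_k}(x)$, and so
\[
\mu_F\big((\lambda-\epsilon,\lambda+\epsilon)\big)\le\epsilon^{2k}\|F_k\|^2_{L^2}.
\]
As $k$ is arbitrary and $\mu_F$ is finite, this gives \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
1. The first statement of (a) follows from Lemma~\ref{lem:measure}(b), because $\mathcal Z$ is a null set. Now suppose that $N$ is constant, $|N|\ne\ff$, and $\partial\Omega$ has positive curvature. Then $\mathcal I$ is the interval between $\ff$ and $|N|$, and all its points are simple.

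A fixed point $x$ of $b$ would satisfy $\gamma^+(x)=\gamma^-(x)$. Since $\ell^+$ and $\ell^-$ separate points, this forces $\gamma^\pm(x)=x$. Then $x$ is critical for both $\ell^+$ and $\ell^-$ on $\partial\Omega$, which is impossible. So $\rr\ne0\mod\Z$ on $\mathcal I$. As $\lambda\to|N|$, we have $c\to0$, and both $\gamma^\pm$ converge uniformly to the involution that preserves $s$. Hence $b$ tends to the identity and $\rr\to0\mod\Z$. Thus $\rr$ is not constant.

\noindent 2. Let $F\in\Hs^\infty$. By \eqref{eq:flat}, the symmetric derivative of $\mu_F$ with respect to Lebesgue measure is zero at every point of $\mathcal G$. By the differentiation theorem for measures, this derivative is positive or infinite at $\mu_F$-almost every point. Hence $\mu_F(\mathcal G)=0$. Since $\Hs^\infty$ is dense in $\Hs$, we get $\indic_{\mathcal G}(P)=0$. The remaining simple frequencies with irrational rotation number lie in $\mathcal Z$, which proves (b).
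\end{proof}

\subsection{Boundedness in energy}

\begin{proof}[Proof of Theorem~\ref{thm:evolution}]
By Theorem~\ref{thm:stationary}, there is $V\in\Hs^\infty$ with $(P-\lambda)V=\Pi F$. The function $W(t):=-i(e^{-i\lambda t}V-e^{-itP}V)$ solves
\[
(\partial_t+iP)W=e^{-i\lambda t}\Pi F,\qquad W(0)=0.
\]
The operators $iP$ and $\Pi$ commute with complex conjugation, and $F$ is real. Taking real parts, the solution of \eqref{eq:evolution} is
\[
U(t)=\operatorname{Im}\big(e^{-i\lambda t}V\big)-e^{-itP}\operatorname{Im}V.
\]
The first term is smooth and time-periodic, and the second is a free wave. Since $e^{-itP}$ is unitary, $\|U(t)\|_{L^2}\le2\|V\|_{L^2}$ for all $t$.
\end{proof}

\end{document}
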